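\documentclass[final,1p,times]{elsarticle}

\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\loc}{\mathrm{loc}}

\begin{document}

\begin{frontmatter}

\title{Quantization by truncation for an elliptic equation with critical exponential growth on a closed surface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yang's quantization theorem for nonnegative solutions of an elliptic equation with critical exponential growth on a closed Riemannian surface. The highest bubbles are cut off, and what remains is an approximate solution to which the same argument applies again. No pointwise gradient estimate is needed, nor any separate analysis of towers or clusters of bubbles.
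\end{abstract}

\end{frontmatter}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction and main results}

Let $(\Sigma,g)$ be a closed Riemannian surface with distance $d_g$, volume element $dv_g$ and nonnegative Laplace--Beltrami operator $\Delta_g$. We consider functions $f_k:\Sigma\times[0,\infty)\to\R$, with primitives $F_k(x,t)=\int_0^tf_k(x,s)\,ds$, subject to the hypotheses of \cite{Yang}:

\medskip
\noindent(H1) $f_k(x,0)=0$, and $f_k(x,t)>0$ whenever $t>0$;

\noindent(H2) each $f_k$ is of class $C^2$, and $f_k\to f_\infty$ in $C^1_{\loc}(\Sigma\times[0,\infty))$;

\noindent(H3) for every $\nu>0$ one has $F_k(x,t)\le\nu tf_k(x,t)+C_\nu$, with $C_\nu$ independent of $k,x,t$;

\noindent(H4) $\partial_tf_k/(tf_k)\to2$ as $t\to\infty$, uniformly in $k$ and $x$, and $|\nabla_gf_k|\le C(1+f_k)$;

\noindent(H5) $|f_k(x,t)/f_k(y,t)-1|\le\psi(d_g(x,y))$ for all $x,y\in\Sigma$, $t\ge t_0$ and $k>k_0$, where $t_0,k_0$ are constants and $\psi$ is a continuous function vanishing at $0$.

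\medskip
\noindent The model is $f_k=\lambda_kte^{t^2}$ with $0<\lambda_k\to\lambda_\infty$, where $\lambda_\infty$ may be zero. Given smooth functions $\tau_k$ which converge uniformly to a positive function $\tau_\infty$, we study the equation
\begin{equation}\label{eq}
\Delta_gu_k+\tau_ku_k=f_k(x,u_k)\quad\text{in }\Sigma.
\end{equation}
The associated functional, defined also for $k=\infty$, is
\[
J_k(u)=\frac12\int_\Sigma\big(|\nabla_gu|^2+\tau_ku^2\big)\,dv_g-\int_\Sigma F_k(x,u)\,dv_g .
\]
Our purpose is to give a simple proof of the following theorem of Yang \cite[Theorem 1.1]{Yang}.

\begin{theorem}\label{main}
Assume {\rm(H1)--(H5)}. Let $u_k\ge0$ be smooth solutions of \eqref{eq} with $J_k(u_k)\to\beta\in\R$. Then a subsequence converges weakly in $W^{1,2}(\Sigma)$ to a nonnegative solution $u_\infty\in C^1(\Sigma)$ of
\begin{equation}\label{limit}
\Delta_gu_\infty+\tau_\infty u_\infty=f_\infty(x,u_\infty)\quad\text{in }\Sigma,
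\end{equation}
and for some $N\in\N=\{0,1,2,\dots\}$,
\[
J_k(u_k)=J_\infty(u_\infty)+2\pi N+o(1).
\]
If $N=0$, this subsequence converges in $C^1(\Sigma)$, and hence strongly in $W^{1,2}(\Sigma)$.
\end{theorem}

Results of this type began with the Dirichlet problem in a planar domain. Adimurthi and Struwe \cite{AS} treated energies that allow one bubble, and Druet \cite{Druet} treated arbitrary energies. Druet's method rests on a pointwise bound for $u_k|\nabla u_k|$, which reduces the problem to spherical averages. It was developed by Struwe \cite{Struwe} and Martinazzi and Struwe \cite{MS} for equations of higher order, and by Lamm, Robert and Struwe \cite{LRS} for a heat flow. Yang's proof follows these works. After the gradient estimate, it runs one induction over the bubbles stacked around a point and another over clusters of points, and it has to remove singularities from the limit profiles.

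For nonlinearities of the form $h_k(x)te^{t^2}$, finer expansions give stronger conclusions; see Druet and Thizy \cite{DT} and, on surfaces, De Marchis, Malchiodi, Martinazzi and Thizy \cite{DMMT}. Those arguments also start from the pointwise estimates, and they use the particular nonlinearity. For general Palais--Smale sequences quantization is false, as shown by Costa and Tintarev \cite{CT}.

Our proof is based on the following observation. Let $c_k$ be the height of the highest bubble. Above any level $ac_k$, with $a>0$ fixed, the energy is easy to count, since every bubble forces a power decay around itself down to that level. The complications of the earlier proofs come mostly from what happens further down. We avoid them by truncating $u_k$ at a suitable level $T_k=o(c_k)$. This lowers the concentrated energy by a positive multiple of $4\pi$. The truncated function still satisfies the equation, up to an error which is small in $L^1$ after multiplication by the function itself. We therefore work from the start with such approximate solutions, and repeat the step until no concentrated energy is left. The resulting statement, Proposition \ref{local}, is local and requires no boundary condition.

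Several ingredients are borrowed. The use of the $L^1$ bound on $\Delta(u_k^2)$ comes from Martinazzi \cite{Mart}, who sharpened an estimate of Robert and Struwe \cite{RS}. The exponential estimate is that of Brezis and Merle \cite{BM}. The selection of bubbles is an integral form of the procedure in \cite{LS,Druet}. Discs of prescribed mass are used for the model equation by Hu, Wu and Zou \cite{HWZ}. Integral estimates on dyadic annuli are used for Palais--Smale sequences of the Liouville functional by Malchiodi, Malizia and Martinazzi \cite{MMM}. Lemma \ref{decay} is a version of the decay estimate in \cite{Struwe,LRS} and \cite[Lemma 5.2]{Yang}. Truncation at a fraction of the maximum is familiar from the study of extremal functions \cite{Li,AD}, and removing bubbles inductively from approximate solutions goes back to Struwe \cite{Struwe84}. What we have not seen elsewhere is the class of Definition \ref{adm} and its stability under truncation, which make the induction possible here.

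Apart from standard linear elliptic theory and Sobolev inequalities, we use only two results without proof:
\begin{itemize}
\item (Trudinger \cite{Tru}.) If $u\in W^{1,2}(\Sigma)$, then $e^{u^2}\in L^p(\Sigma)$ for every $p<\infty$.
\item (Chen--Li \cite{CL}.) If $w\in C^2(\R^2)$ satisfies $-\Delta w=e^w$ and $\int_{\R^2}e^w<\infty$, then $\int_{\R^2}e^w=8\pi$.
\end{itemize}

Section 2 deals with the weak limit. Section 3 introduces the approximate solutions and their basic estimates. In Section 4 we find the bubbles, in Section 5 we carry out the truncation, and in Section 6 we deduce Theorem \ref{main}.

The letter $C$ stands for constants independent of $k$. We pass to subsequences and discard finitely many indices without changing notation. In the plane, $\Delta=\partial_1^2+\partial_2^2$, $B_r(x)$ is the open disc of center $x$ and radius $r$, and $B_r=B_r(0)$.

\section{Weak convergence}

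Put $\Theta_k(x,t)=tf_k(x,t)$. By (H4), $\partial_t\log\Theta_k=(2+o(1))t$ as $t\to\infty$. Together with (H5), this gives, uniformly in the remaining variables,
\begin{align}
\log\frac{\Theta_k(x,t')}{\Theta_k(x,t)}&=(1+o(1))(t'^2-t^2)&&\text{as }t,t'\to\infty,\label{f1}\\
\frac{\Theta_k(y,t)}{\Theta_k(x,t)}&\to1&&\text{as }d_g(x,y)\to0,\text{ for }t\ge t_0.\label{f2}
\end{align}
After enlarging $t_0\ge1$, we also have from (H4), (H5) and (H2)
\begin{align}
&\Theta_k(y,t')\le C\,\Theta_k(x,t)\big(1+e^{2(t'^2-t^2)}\big)\quad\text{for all }x,y\text{ and all }t,t'\ge t_0,\label{f3}\\
&f_k+\Theta_k\le Ce^{2t^2}\quad\text{for }t\ge0,\qquad f_k(x,\cdot)\text{ is increasing on }[t_0,\infty).\label{f4}
\end{align}
Sections 3--5 use no other information on $f_k\geq0$. In particular they use no lower bound for $f_k$ and no bound for $\nabla_gf_k$.

\begin{lemma}\label{weak}
Under the assumptions of Theorem \ref{main}, $\|u_k\|_{W^{1,2}}$ and $\int_\Sigma\Theta_k(x,u_k)\,dv_g$ are bounded. A subsequence converges weakly to a nonnegative solution $u_\infty\in C^1(\Sigma)$ of \eqref{limit}, and
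\begin{equation}\label{defect}
2\big(\beta-J_\infty(u_\infty)\big)=\lim_{k\to\infty}\int_\Sigma\Theta_k(x,u_k)\,dv_g-\int_\Sigma\Theta_\infty(x,u_\infty)\,dv_g .
\end{equation}
\end{lemma}

\begin{proof}
Multiplication of \eqref{eq} by $u_k$ gives
\begin{equation}\label{test}
\int_\Sigma\big(|\nabla_gu_k|^2+\tau_ku_k^2\big)\,dv_g=\int_\Sigma\Theta_k(x,u_k)\,dv_g=2J_k(u_k)+2\int_\Sigma F_k(x,u_k)\,dv_g .
\end{equation}
Both bounds follow from (H3) with $\nu=1/4$ and from $\min\tau_\infty>0$. So we may assume that $u_k\to u_\infty$ weakly in $W^{1,2}$ and almost everywhere. For measurable $E\subset\Sigma$ and $M,\nu>0$,
\[
\int_Ef_k(x,u_k)\,dv_g\le C_M|E|+\frac CM,\qquad \int_EF_k(x,u_k)\,dv_g\le C_\nu|E|+C\nu .
\]
By Vitali's theorem, $f_k(x,u_k)\to f_\infty(x,u_\infty)$ and $F_k(x,u_k)\to F_\infty(x,u_\infty)$ in $L^1$. Thus $u_\infty$ solves \eqref{limit} weakly. By \eqref{f4} and Trudinger's theorem, the right side of \eqref{limit} is in every $L^p$ with $p<\infty$, so $u_\infty\in C^1(\Sigma)$. Hence \eqref{test} holds for $k=\infty$ as well, and \eqref{defect} follows by subtraction.
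\end{proof}

\section{Integral estimates}

In isothermal coordinates, where $g=e^\phi|dx|^2$, equation \eqref{eq} reads $-\Delta u_k+e^\phi\tau_ku_k=e^\phi f_k(x,u_k)$. We absorb $e^\phi$ into $\tau_k$ and $f_k$. This preserves \eqref{f1}--\eqref{f4} and turns $\Theta_k\,dv_g$ into $\Theta_k\,dx$.

Accordingly, in Sections 3--5, $\Omega\subset\R^2$ is a disc centered at $0$, the functions $f_k\ge0$ are continuous and satisfy \eqref{f1}--\eqref{f4} over $\Omega$, and the $\tau_k$ are continuous with $0\le\tau_k\le C$.

\begin{definition}\label{adm}
Let $0\le u_k\in C^2(\Omega)$, and put $h_k=-\Delta u_k+\tau_ku_k$. The sequence $(u_k)$ is \emph{admissible} in $\Omega$ if
\begin{gather}
h_k\ge0,\qquad \|u_k\|_{W^{1,2}(\Omega)}+\int_\Omega u_kh_k\,dx\le C,\label{a1}\\
\int_\Omega u_k\,|h_k-f_k(x,u_k)|\,dx\to0.\label{a2}
\end{gather}
Its \emph{energy measures} are $\mu_k=u_kh_k\,dx$.
\end{definition}

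By \eqref{a2}, $\mu_k$ and $\Theta_k(x,u_k)\,dx$ differ by $o(1)$ in total variation. Fix an admissible sequence and a disc $\Omega'\Subset\Omega$. Let $\bar u_k(x,r)$ be the mean of $u_k$ over $B_r(x)\subset\Omega$. Green's formula gives
\[
\partial_r\bar u_k(x,r)=\frac1{2\pi r}\int_{B_r(x)}\Big(1-\frac{|y-x|^2}{r^2}\Big)\Delta u_k\,dy .
\]
Since $\int_{B_r(x)}\tau_ku_k\le Cr\|u_k\|_{L^2}\le Cr$, it follows that
\begin{equation}\label{mean}
\partial_r\bar u_k(x,r)\le C-\frac1{2\pi r}\int_{B_r(x)}\Big(1-\frac{|y-x|^2}{r^2}\Big)h_k\,dy\le C .
\end{equation}

The next lemma takes the place of the pointwise estimates.

\begin{lemma}\label{est}
Let $K\ge1$, $0<\kappa\le1$, $B_{(K+1)r}(x)\subset\Omega'$ and $\lambda=\bar u_k(x,r)$. Then
\begin{equation}\label{bmo}
\frac1r\int_{B_{(K+1)r}(x)}|\nabla(u_k^2)|\,dy+\frac1{r^2}\int_{B_{(K+1)r}(x)}|u_k^2-\lambda^2|\,dy\le C_K .
\end{equation}
If $E\subset B_{Kr}(x)$ is measurable and $\mu_k(B_{\kappa r}(y))\le1/2$ for every $y\in E$, then
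\begin{equation}\label{exp}
\int_Ee^{4(u_k^2-\lambda^2)}\,dy\le C_{K,\kappa}\,r^2 .
\end{equation}
\end{lemma}

\begin{proof}
The function $w=u_k^2$ satisfies
\begin{equation}\label{square}
-\Delta w=2u_kh_k-2\tau_ku_k^2-2|\nabla u_k|^2\le2u_kh_k .
\end{equation}
By \eqref{a1}, $w$ and $\Delta w$ are bounded in $L^1(\Omega)$. So $w$ is the logarithmic potential of $-\Delta w$ plus a harmonic function bounded in $L^1(\Omega)$, and
\[
|\nabla w(y)|\le C+C\int_\Omega\frac{|\Delta w(z)|}{|y-z|}\,dz\quad\text{for }y\in\Omega'.
\]
Integration in $y$ bounds the first term of \eqref{bmo}. The Poincar\'e inequality then bounds the second term, with $\lambda^2$ replaced by the mean $\bar w$ of $w$ over $B_r(x)$. This replacement is harmless, because
\[
0\le\bar w-\lambda^2=\frac1{\pi r^2}\int_{B_r(x)}(u_k-\lambda)^2\,dy\le C\int_\Omega|\nabla u_k|^2\,dy\le C .
\]

To prove \eqref{exp}, take $y\in E$ and $B=B_{\kappa r}(y)$, and define
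\[
P(z)=\frac1\pi\int_B\log\frac{2\kappa r}{|z-\xi|}\,d\mu_k(\xi)\ge0,\qquad z\in B .
\]
By \eqref{square}, $w-P$ is subharmonic in $B$. The mean value inequality and \eqref{bmo} give $w-\lambda^2\le P+C_{K,\kappa}$ on $B_{\kappa r/2}(y)$. Since $4\mu_k(B)/\pi\le1$, Jensen's inequality gives
\[
\int_Be^{4P}\,dz\le\sup_{\xi\in B}\int_B\frac{2\kappa r}{|z-\xi|}\,dz\le Cr^2 .
\]
Finally, $E$ is covered by at most $C(K/\kappa)^2$ discs $B_{\kappa r/2}(y)$ with $y\in E$.
\end{proof}

\section{Multibubble analysis}

In this section $(u_k)$ is admissible in $\Omega$, its energy measures converge weakly to $\mu$, and $\mu(\{0\})>0$. Put $\epsilon=\frac12\min\{1,\mu(\{0\})\}$. Choose $s>0$ so small that $\Omega'=B_{8s}\Subset\Omega$ and that the closed disc $D=\overline{B_s}$ satisfies $\mu(D\setminus\{0\})<\epsilon$. For $y\in D$ let
\[
\rho_k(y)=\max\{r\in(0,s]:\ \mu_k(B_r(y))\le\epsilon\}.
\]
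The function $\rho_k$ is positive and $1$-Lipschitz, and $\rho_k(0)\to0$. If $\rho_k(y)<s$, the disc $B_{\rho_k(y)}(y)$ has mass exactly $\epsilon$.

\begin{proposition}\label{select}
Along a subsequence there are points $x_{1,k},\dots,x_{m,k}\to0$, with $m\ge1$ and $r_{i,k}:=\rho_k(x_{i,k})\to0$, such that:

\noindent$(i)$ for every $L>0$, $\rho_k\ge r_{i,k}/2$ on $B_{Lr_{i,k}}(x_{i,k})$ when $k$ is large;

\noindent$(ii)$ $|x_{i,k}-x_{j,k}|/(r_{i,k}+r_{j,k})\to\infty$ for $i\ne j$;

\noindent$(iii)$ $\rho_k\ge\kappa R_k$ on $D$ for some $\kappa\in(0,1]$, where $R_k(y)=\min_i|y-x_{i,k}|$.
\end{proposition}

\begin{proof}
Suppose that $j\ge0$ sequences satisfying $(i)$ and $(ii)$ have been found. Let $R_k$ be the distance to these $j$ points, with $R_k\equiv s$ if $j=0$, and put $M_k=\max_DR_k/\rho_k$. If $M_k$ is bounded along a subsequence, then $j\ge1$ because $\rho_k(0)\to0$, and we stop.

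Otherwise $M_k\to\infty$. Let $x_k$ attain the maximum and put $r_k=\rho_k(x_k)$. Then $r_k\le2s/M_k\to0$. Every limit point of $x_k$ is an atom of $\mu$ of mass at least $\epsilon$, so $x_k\to0$. For $y\in B_{Lr_k}(x_k)$ and large $k$,
\[
\rho_k(y)\ge\frac{R_k(y)}{M_k}\ge\frac{M_kr_k-Lr_k}{M_k}\ge\frac{r_k}2 ,
\]
which is $(i)$ for the new sequence. For $i\le j$ we have $|x_k-x_{i,k}|/r_k\ge M_k\to\infty$. Also $|x_k-x_{i,k}|/r_{i,k}\to\infty$: if this ratio were less than $L$ along a subsequence, $(i)$ would give $r_k\ge r_{i,k}/2$ and so $M_k\le2L$. Thus we may add $x_{j+1,k}=x_k$.

For large $k$ the discs $B_{r_{i,k}}(x_{i,k})$ are disjoint and have mass $\epsilon$ each. By \eqref{a1}, the process stops.
\end{proof}

We call $c_{i,k}=\bar u_k(x_{i,k},r_{i,k})$ the \emph{height} of the $i$-th bubble. In the next two lemmas $i$ is fixed, and we write $x_k,r_k,c_k$ for $x_{i,k},r_{i,k},c_{i,k}$.

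\begin{lemma}\label{bubble}
Put $U_k(z)=u_k(x_k+r_kz)$ and $H_k(z)=r_k^2h_k(x_k+r_kz)$. Along a subsequence,
\[
c_k\to\infty,\qquad U_k/c_k\to1\ \text{ a.e. in }\R^2,\qquad r_k^2\,\Theta_k(x_k,c_k)\le C .
\]
Moreover, $U_kH_k$ and $c_kH_k$ both converge in $L^1_{\loc}(\R^2)$ to a function $V>0$ with $\int_{\R^2}V=4\pi$.
\end{lemma}

\begin{proof}
Let $W_k=U_k^2-c_k^2$. By Lemma \ref{est} and Proposition \ref{select}$(i)$, $W_k$ is bounded in $W^{1,1}_{\loc}(\R^2)$ and $e^{W_k}$ is bounded in $L^4_{\loc}(\R^2)$. We may assume that $W_k\to W$ in $L^1_{\loc}$ and almost everywhere, and then $e^W\in L^4_{\loc}$. By \eqref{a2} and \eqref{f4},
\begin{equation}\label{mass}
\epsilon+o(1)=r_k^2\int_{B_1}\Theta_k(x_k+r_kz,U_k)\,dz\le Cr_k^2e^{2c_k^2}.
\end{equation}
Hence $c_k\to\infty$, and $|U_k-c_k|\le|W_k|/c_k\to0$ in $L^1_{\loc}$ and almost everywhere. Integrating \eqref{mean} from $0$ to $r_k$, we get
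\[
U_k(z)\ge\frac1\pi\int_{B_1(z)}U_k-Cr_k=c_k-o(1)
\]
locally uniformly in $z$. So on any fixed disc, $U_k\ge c_k/2\ge t_0$ for large $k$.

By \eqref{f1} and \eqref{f2}, the quotient $\Theta_k(x_k+r_kz,U_k)/\Theta_k(x_k,c_k)$ tends to $e^W$ almost everywhere. By \eqref{f3} it is bounded in $L^2_{\loc}$, so it converges in $L^1_{\loc}$. The equality in \eqref{mass} now shows that $r_k^2\Theta_k(x_k,c_k)$ has a limit $A\in(0,\infty)$. By \eqref{a2}, $U_kH_k\to V:=Ae^W$ in $L^1_{\loc}$, and $V\in L^1(\R^2)$ by \eqref{a1}. Since $c_k/U_k$ is locally bounded and tends to $1$ almost everywhere, also $c_kH_k\to V$ in $L^1_{\loc}$.

The functions $\eta_k=c_k(U_k-c_k)=W_k\,c_k/(U_k+c_k)$ tend to $W/2$ in $L^1_{\loc}$, and
\[
\int_{B_L}|\Delta\eta_k+c_kH_k|\,dz\le Cr_k^2c_k\int_{B_L}U_k\,dz\le C\int_{B_{Lr_k}(x_k)}u_k^2\,dy\to0,
\]
because $u_k$ is bounded in $L^4(\Omega)$. Therefore $-\Delta W=2Ae^W$ in $\R^2$, and $W$ is smooth by elliptic regularity. The theorem of Chen and Li, applied to $W+\log(2A)$, gives $\int_{\R^2}V=4\pi$.
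\end{proof}

The following decay estimate holds whatever other bubbles are nearby, since these only add positive mass in \eqref{mean}.

\begin{lemma}\label{decay}
Let $0<a<1$. There is $C_a$ such that, for large $k$ and all $r\in[r_k,2s]$,
\[
\lambda:=\bar u_k(x_k,r)\ge ac_k\quad\Longrightarrow\quad r^2\,\Theta_k(x_k,\lambda)\le C_a\,(r_k/r)^a .
\]
\end{lemma}

\begin{proof}
Choose $\theta\in(0,1)$ with $2\theta^2(1+a)\ge2+a$, and then $K\ge1$ with
\[
\int_{B_K}\big(1-|z|^2/K^2\big)V\,dz>4\pi\theta .
\]
By \eqref{mean} and Lemma \ref{bubble}, for large $k$ we have $\partial_r\bar u_k(x_k,r)\le C-2\theta/(c_kr)$ when $r\ge Kr_k$. For smaller $r$ we have $\partial_r\bar u_k(x_k,r)\le C$. Integration from $r_k$ to $r$ yields
\[
c_k(c_k-\lambda)\ge2\theta\log\frac r{Kr_k}-Cc_kr .
\]
If $\lambda\ge ac_k$, then $ac_kr\le\lambda r\le\|u_k\|_{L^2(\Omega)}\le C$. Hence
\begin{equation}\label{drop}
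c_k(c_k-\lambda)\ge2\theta\log(r/r_k)-C_a .
\end{equation}
If $\lambda\le c_k$, then \eqref{f1} and \eqref{drop} give, for large $k$,
\[
\log\frac{\Theta_k(x_k,c_k)}{\Theta_k(x_k,\lambda)}\ge\theta(c_k^2-\lambda^2)\ge\theta(1+a)\,c_k(c_k-\lambda)\ge(2+a)\log\frac r{r_k}-C_a .
\]
If $\lambda>c_k$, then \eqref{drop} forces $r\le C_ar_k$ and $\lambda^2-c_k^2\le C_a$, so $\Theta_k(x_k,\lambda)\le C_a\Theta_k(x_k,c_k)$ by \eqref{f3}. In both cases the claim follows from $r_k^2\Theta_k(x_k,c_k)\le C$.
\end{proof}

\section{Quantization}

\begin{proposition}\label{local}
If $(u_k)$ is admissible in $\Omega$ and its energy measures converge weakly to $\mu$, then $\mu(\{0\})\in4\pi\N$.
\end{proposition}

\begin{proof}
We may assume that $\mu(\{0\})>0$, so that Section 4 applies. Let now $c_k=\max_ic_{i,k}$. Along a subsequence, $c_{i,k}/c_k\to\alpha_i\in[0,1]$ for each $i$. Let $n\ge1$ be the number of indices with $\alpha_i>0$, and fix $a_*>0$ smaller than all positive $\alpha_i$. We write $\delta_0$ for the Dirac mass at $0$.

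\medskip
\noindent{\it Step 1. For each $a\in(0,a_*]$, the restriction of $\mu_k$ to $S_k(a)=D\cap\{u_k>ac_k\}$ converges weakly to $4\pi n\,\delta_0$.}

\medskip
For $L\ge1$ let $G_{k,L}$ be the union of the discs $B_{Lr_{i,k}}(x_{i,k})$. These discs shrink to $0$ and are disjoint for large $k$. After rescaling at the $i$-th bubble, $u_k/c_k$ tends to $\alpha_i$ almost everywhere. So Lemma \ref{bubble} gives
\[
\lim_{L\to\infty}\lim_{k\to\infty}\mu_k\big(S_k(a)\cap G_{k,L}\big)=4\pi n .
\]
In view of \eqref{a2}, it remains to prove that
\begin{equation}\label{neck}
\limsup_{k\to\infty}\int_{S_k(a)\setminus G_{k,L}}\Theta_k(y,u_k)\,dy\le CL^{-a/2},
\end{equation}
with $C$ independent of $L$.

The set $D\setminus G_{k,L}$ is covered by the sets
\[
E_{i,r}=\{y\in D:\ r\le R_k(y)=|y-x_{i,k}|<2r\},
\]
where $1\le i\le m$ and $r=2^\ell Lr_{i,k}\le2s$ with $\ell\in\N$. Fix one of them and put $\lambda=\bar u_k(x_{i,k},r)$. On $E_{i,r}$ we have $\rho_k\ge\kappa r$ by Proposition \ref{select}$(iii)$. So \eqref{exp}, with $K=2$, gives
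\begin{equation}\label{annulus}
\int_{E_{i,r}}e^{4(u_k^2-\lambda^2)}\,dy\le Cr^2 .
\end{equation}
If $\lambda\ge ac_k/2$, then $\lambda\ge ac_{i,k}/2$. By \eqref{f3}, \eqref{annulus} and Lemma \ref{decay},
\[
\int_{E_{i,r}\cap S_k(a)}\Theta_k(y,u_k)\,dy\le Cr^2\,\Theta_k(x_{i,k},\lambda)\le C\,(2^\ell L)^{-a/2}.
\]
If $\lambda<ac_k/2$, then $4(u_k^2-\lambda^2)\ge3u_k^2\ge2u_k^2+a^2c_k^2$ on $S_k(a)$. By \eqref{f4} and \eqref{annulus},
\[
\int_{E_{i,r}\cap S_k(a)}\Theta_k(y,u_k)\,dy\le Cr^2e^{-a^2c_k^2}.
\]
Both bounds form geometric series in $\ell$. The sum over $\ell$ and $i$ is at most $CL^{-a/2}+Ce^{-a^2c_k^2}$, which proves \eqref{neck}.

\medskip
\noindent{\it Step 2. There is an admissible sequence in $B_{s/2}$ whose energy measures converge weakly to $\mu-4\pi n\,\delta_0$.}

\medskip
By Step 1, $\mu_k(S_k(a)\setminus S_k(a_*))\to0$ for every fixed $a\in(0,a_*]$. Choose $a_k\to0$ so slowly that this remains true with $a=a_k$ and that $T_k:=a_kc_k\to\infty$. Put $S_k=S_k(a_k)=D\cap\{u_k>T_k\}$. Then $\mu_k|_{S_k}\rightharpoonup4\pi n\,\delta_0$, and
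\begin{equation}\label{flux}
T_k\int_{S_k}h_k\,dx=\int_{S_k}\frac{T_k}{u_k}\,d\mu_k\le\mu_k\big(S_k\setminus S_k(a_*)\big)+\frac{a_k}{a_*}\,\mu_k(D)\to0 .
\end{equation}

Fix a smooth, concave, nondecreasing function $\chi:[0,\infty)\to[0,2]$ with $\chi(t)=t$ on $[0,1]$, and set
\[
v_k=T_k\,\chi(u_k/T_k),\qquad \tilde h_k=-\Delta v_k+\tau_kv_k .
\]
Then $v_k$ is bounded in $W^{1,2}(\Omega)$. On $D\setminus S_k$ we have $v_k=u_k$ and $\tilde h_k=h_k$, while on $S_k$ we have $T_k\le v_k\le\min\{u_k,2T_k\}$. With $t=u_k/T_k$, concavity gives
\[
\tilde h_k=\chi'(t)\,h_k-\frac{\chi''(t)}{T_k}\,|\nabla u_k|^2+\tau_kT_k\big(\chi(t)-t\chi'(t)\big)\ge0 .
\]

Take $\zeta\in C_c^\infty(B_s)$ with $0\le\zeta\le1$ and $\zeta=1$ on $B_{s/2}$. Integration by parts gives
\[
\int_{S_k}\zeta\,(\tilde h_k-h_k)\,dx=\int_{S_k}(v_k-u_k)(-\Delta\zeta+\tau_k\zeta)\,dx\le\frac C{T_k^2}\int_\Omega u_k^3\,dx\le\frac C{T_k^2}.
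\]
Therefore, by \eqref{flux},
\begin{equation}\label{err1}
\int_{S_k\cap B_{s/2}}v_k\tilde h_k\,dx\le2T_k\int_{S_k}h_k\,dx+\frac C{T_k}\to0 .
\end{equation}
Since $f_k(x,\cdot)$ is increasing on $[t_0,\infty)$, \eqref{flux} and \eqref{a2} also give
\begin{equation}\label{err2}
\int_{S_k}v_kf_k(x,v_k)\,dx\le2T_k\int_{S_k}h_k\,dx+2\int_{S_k}u_k\,|h_k-f_k(x,u_k)|\,dx\to0 .
\end{equation}
Nothing has changed outside $S_k$, so \eqref{err1} and \eqref{err2} show that $(v_k)$ satisfies \eqref{a1} and \eqref{a2} in $B_{s/2}$. By \eqref{err1}, its energy measures there differ from $\mu_k-\mu_k|_{S_k}$ by $o(1)$ in total variation. This completes Step 2.

\medskip
\noindent{\it Step 3. Iteration.}

\medskip
The new limit measure is nonnegative, and its mass at $0$ is $\mu(\{0\})-4\pi n$. If this number is positive, we apply Steps 1 and 2 to $(v_k)$, and so on. Each round lowers the mass at $0$ by a positive integer multiple of $4\pi$. After finitely many rounds that mass is zero, and hence $\mu(\{0\})\in4\pi\N$.
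\end{proof}

\section{Completion of the proof of Theorem \ref{main}}

Take the subsequence given by Lemma \ref{weak}. We may assume that the measures $\mu_k=\Theta_k(x,u_k)\,dv_g$ converge weakly to a finite measure $\mu$ on $\Sigma$. In a small isothermal disc centered at any point $p$, the sequence $(u_k)$ is admissible, with $h_k=f_k(x,u_k)$. Proposition \ref{local} gives $\mu(\{p\})\in4\pi\N$. Hence the set $\mathcal S$ of atoms of $\mu$ is finite, and $\mu(\mathcal S)=4\pi N$ for some $N\in\N$.

If $p\notin\mathcal S$, choose a small $r$ such that $\mu(\overline{B_{2r}})<1/2$ in these coordinates. The means $\bar u_k(0,r)$ are bounded. So \eqref{exp}, with $K=\kappa=1$ and $E=B_r$, shows together with \eqref{f4} that $f_k(x,u_k)$ is bounded in $L^2(B_r)$. By interior elliptic estimates, $u_k$ is bounded in $W^{2,2}_{\loc}(B_r)$, hence locally in $L^\infty$, and hence in $W^{2,q}_{\loc}(B_r)$ for every $q<\infty$. Consequently
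\begin{equation}\label{conv}
u_k\to u_\infty\quad\text{in }C^1_{\loc}(\Sigma\setminus\mathcal S).
\end{equation}
Thus $\mu=\Theta_\infty(x,u_\infty)\,dv_g$ on $\Sigma\setminus\mathcal S$, and
\[
\lim_{k\to\infty}\int_\Sigma\Theta_k(x,u_k)\,dv_g=\mu(\Sigma)=\int_\Sigma\Theta_\infty(x,u_\infty)\,dv_g+4\pi N .
\]
By \eqref{defect}, $\beta=J_\infty(u_\infty)+2\pi N$. If $N=0$, then $\mathcal S$ is empty and \eqref{conv} is convergence in $C^1(\Sigma)$. Theorem \ref{main} is proved. \hfill$\Box$

\end{document}
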